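\documentclass[a4paper,10pt]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathbf P}
\newcommand{\tH}{\widetilde{\mathbf H}}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tSha}{\widetilde{\Sha}}
\newcommand{\RG}{R\Gamma}
\newcommand{\tRG}{\widetilde{R\Gamma}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
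\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title{Duality theorems for complexes of tori of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a bounded complex of tori over the ring of $S$-integers of a global
field, where the length of $C$ and the set of places $S$ are arbitrary. We prove
local and global duality theorems for $C$ in every degree, and we construct long
Poitou--Tate exact sequences for $C$ and its dual. Over the field itself, all the
Tate--Shafarevich groups of $C$ are finite and dual to those of the dual complex.
For two-term complexes this is due to Demarche and to Demarche--Harari. For general
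$S$ a divisible group appears, and we compute it. The Poitou--Tate sequence is
obtained for all bounded complexes of $1$-motives, under a finiteness condition on
their abelian parts which is necessary and sufficient for the underlying duality.
\end{abstract}

\section{Introduction}

Much of what is known about local--global principles for algebraic groups rests on
the duality theorems of Poitou and Tate. For a finite Galois module $F$ over a number
field, with Cartier dual $F^*$, they consist of a local duality, of perfect pairings
$$\Sha^i(F)\times\Sha^{3-i}(F^*)\to\Q/\Z ,$$
and of a nine-term exact sequence combining the two (\cite{Mil}, Theorem I.4.10).
They hold with ramification restricted to a set of places $S$, finite or not. The
usual condition on the order of $F$ was removed by \v Cesnavi\v cius \cite{Ces}, and
complexes with finite coefficients are treated in \cite{HaS} and \cite{GS}.

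Beyond finite coefficients, the theory has been extended in two directions. Harari and
Szamuely \cite{HSz} proved duality theorems for $1$-motives, and a Poitou--Tate
sequence when the Tate--Shafarevich group of the abelian part is finite; see
\cite{Gon} for positive characteristic. Two-term complexes of tori
$[T_1\xrightarrow{\rho}T_2]$ occur in the work of Borovoi \cite{Bor} and of Kottwitz
and Shelstad \cite{KoS}. Demarche \cite{Dem} established their duality theory over
number fields, including Poitou--Tate sequences when $\Ker\rho$ is finite or $\rho$
is surjective. Demarche and Harari \cite{DH2} then removed the assumption on $\rho$
and treated function fields. These two papers concern complexes with two terms, and
their Poitou--Tate sequences involve all the places of the field.

Our aim is to lift both restrictions. We also unite the two directions, in a single
exact sequence for bounded complexes of $1$-motives.

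We first fix some notation. Let $k$ be a global field and $S$ a non-empty set of
places of $k$ containing the archimedean ones. Put $U=\Spec\cO_{k,S}$, so that
$U=\Spec k$ when $S$ contains every place. We write $k_v$ for the completion at $v$
and $\cO_v$ for its ring of integers. Cohomology at an archimedean place is Tate
cohomology. For an abelian group $A$, let $A^D=\Hom(A,\Q/\Z)$, with no continuity
condition, and let $\overline A$ be the quotient of $A$ by its maximal divisible
subgroup. If $A$ has a topology, $A^\wedge$ is the limit of its finite discrete
quotients. For a complex $M$ over $U$, put
$$\Sha^i_S(M)=\Ker\Big(\HH^i(U,M)\to\prod_{v\in S}\HH^i(k_v,M)\Big).$$

Let $C$ be a bounded complex of tori over $U$, and let
$\hC=\underline{\Hom}(C,\Gm)[1]$ be the dual complex of lattices. Up to isogeny, $C$
is a sum $\bigoplus T_i[-i]$ of shifted tori, which we call its \emph{cohomology tori}
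(Lemma \ref{isog}). Our global duality theorem is the following.

\begin{thm}[Theorem \ref{sha} and Proposition \ref{defect}]
Assume that $S$ contains a finite place, and let $i\in\Z$.
\begin{enumerate}
\item There is a perfect pairing of finite groups, functorial in $C$,
$$\Sha^i_S(C)\times\overline{\Sha^{2-i}_S(\hC)}\to\Q/\Z .$$
\item The maximal divisible subgroup of $\Sha^{2-i}_S(\hC)$ is
$\bigoplus_\ell(\Q_\ell/\Z_\ell)^{\delta_\ell}$, where $\delta_\ell$ is the
$\Z_\ell$-rank of the kernel of
$T_i(U)\otimes\Z_\ell\to\prod_{v\in S,\ v\nmid\infty}T_i(k_v)^\wedge$.
\item If $k$ is a function field, or if $S$ has Dirichlet density $1$, then
$\Sha^i_S(C)$ and $\Sha^{2-i}_S(\hC)$ are finite and dual to each other.
\end{enumerate}
\end{thm}

\begin{rem}
Density $1$ is optimal: over a number field with infinitely many units, the third
statement fails for $C=\Gm$ and sets $S$ of density arbitrarily close to $1$. It also
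fails if tori are replaced by semi-abelian varieties, by an example of Jossen
\cite{Jos}. The theorem does cover bounded complexes of groups of multiplicative type,
since these are quasi-isomorphic to bounded complexes of tori.
\end{rem}

In the sequences of \cite{Dem}, \cite{DH2} and \cite{HSz}, the groups of degree
$\le0$ are completed and the others are not. No rule of this kind works for three-term
complexes (Remark \ref{three}). Instead we complete the complex of rational points
$M(k_v)$ inside $\RG(k_v,M)$ and leave the rest unchanged (Definition \ref{compl}).
This gives groups $\tH^i(k_v,M)$, whose restricted product over $S$, in the sense of
(\ref{restr}), is written $\tP^i_S(M)$. For instance
$\tH^i(k_v,C)=\HH^{1-i}(k_v,\hC)^D$ and $\tH^i(k_v,\hC)=\HH^i(k_v,\hC)\otimes\Zh$
at a finite place.

\begin{thm}[Theorem \ref{PT}]
Let $M$ be a bounded complex of $1$-motives over $U$, with dual $M^*$. Let $B_j$ be
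the cohomology objects, up to isogeny, of the complex of abelian parts of $M$, and
assume that the Tate--Shafarevich groups $\Sha(B_j)$ are finite. There is an exact
sequence, functorial in $M$,
$$\cdots\to\HH^i(U,M)\otimes\Zh\to\tP^i_S(M)\to\HH^{1-i}(U,M^*)^D
\to\HH^{i+1}(U,M)\otimes\Zh\to\cdots$$
In particular, this holds without any hypothesis for $M=C$ and for $M=\hC$.
\end{thm}

\begin{rem}
The sequence comes from a duality for cohomology with compact support, whose defect we
compute unconditionally (Theorems \ref{AV} and \ref{AVU}). The defect vanishes if and
only if the groups $\Sha(B_j)$ are finite. Removing the hypothesis from this duality is
thus equivalent to the Tate--Shafarevich conjecture, on which we prove nothing.
\end{rem}

For tori we can also say exactly what happens when nothing is completed. Let
$\PP^i(C)$ be the usual restricted product of the groups $\HH^i(k_v,C)$ over all
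places, and let $\rk_K T$ be the split rank of a torus $T$ over a field $K$.

\begin{thm}[Theorem \ref{naive}]
Let $C$ be a bounded complex of tori over $k$. Consider the complex
$$\cdots\to\HH^i(k,C)\to\PP^i(C)\to\HH^{1-i}(k,\hC)^D\to\HH^{i+1}(k,C)\to\cdots$$
If $k$ is a number field, it is exact except at the terms $\PP^i(C)$, where its
homology is $(\Zh/\Z)^{r_i}$ with $r_i=\sum_{v\mid\infty}\rk_{k_v}T_i-\rk_kT_i$.
If $k$ is a function field, it is exact except at the terms $\HH^{1-i}(k,\hC)^D$,
where its homology is $(\Zh/\Z)^{\rk_kT_i}$.
\end{thm}

As in \cite{HSz}, \cite{Dem} and \cite{DH2}, the main arithmetic input is
Artin--Verdier duality with finite coefficients, here in its flat form \cite{DH1}.
Several other ideas have precedents. Morin observed that tensoring with $\Zh$ makes
Artin--Verdier duality valid for bounded $\Z$-constructible complexes (\cite{Mor},
after Theorem 2.3). For $\Gm$, our global and local groups are those of Jaulent's
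$\ell$-adic class field theory \cite{Jau}, with all $\ell$ taken together. The passage
to infinite $S$ follows Geisser and Schmidt \cite{GS}. Cartier duality for complexes
of $1$-motives over a field is developed in \cite{BVK}. The main point here is that the
cup product extends canonically to the completed complexes (Lemma \ref{ext}). Its
defect is then a complex of $\Q$-vector spaces, which can be computed up to isogeny.

Section \ref{prelim} contains the constructions, and Section \ref{local} the local
theory. In Section \ref{etale} we prove duality over open subsets of the arithmetic
curve. Section \ref{global} deals with arbitrary $S$ and with the Tate--Shafarevich
groups. The Poitou--Tate sequences are derived in Section \ref{sequences}, where we
compare them with those of \cite{Dem}.

\section{Preliminaries on complexes of tori and of $1$-motives}
\label{prelim}

Cohomology is fppf cohomology; for smooth coefficients it agrees with \'etale
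cohomology. We ignore signs that depend only on degrees. An \emph{affine open} is a
scheme $V=\Spec\cO_{k,\Sigma}$, with $\Sigma$ a finite non-empty set of places
containing the archimedean ones. We write $v\notin V$ for $v\in\Sigma$.

\subsection{Homological algebra}

Derived categories are regarded as stable $\infty$-categories, so that cones are
functorial. For a small additive category $\cA$, let $K^b(\cA)$ be the stable
$\infty$-category of bounded complexes up to homotopy. We use two general facts.
\begin{itemize}
\item[(F1)] If $\mathcal D$ is stable, restriction is an equivalence from exact
functors $K^b(\cA)\to\mathcal D$ to additive functors $\cA\to\mathcal D$
(\cite{BCKW}, \S7.4).
\item[(F2)] The space of natural transformations between two functors
$F,F':\cA\to\mathcal D$ is the limit of the spaces $\Map(F(M),F'(M'))$ over the
twisted arrow category of arrows $M\to M'$ (\cite{GHN}, Proposition 5.1).
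\end{itemize}

Call a complex of abelian groups $F$ \emph{rational} if its cohomology groups are
$\Q$-vector spaces, that is, if $F\Lt\Z/n=0$ for all $n\ge1$. Call it \emph{complete}
if $\RHom(\Q,F)=0$. Since $\Z$ has global dimension one, $F$ is complete if and only
if its cohomology groups are. Hence complete groups are stable under kernels, cokernels
and extensions. Profinite groups and groups of finite exponent are complete. If $J$ is
rational and $F$ is complete, then $\RHom(J,F)=0$. We put $F^D=\RHom(F,\Q/\Z)$.

\begin{lem}
\label{ext}
Let $F\to F'$ be a morphism of exact functors $K^b(\cA)\to D(\Z)$, with cone $J$. Let
$K:K^b(\cA)^{\mathrm{op}}\to D(\Z)$ be exact, and let $m\in\Z$. Assume that for every
object $M$ of $\cA$:
\begin{enumerate}
\item $J(M)$ is rational and has no cohomology in degrees $>m$;
\item $H^m(F'(M))\to H^m(J(M))$ is surjective;
\item $H^j(K(M))$ is torsion for $j>0$.
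\end{enumerate}
Then every natural transformation $F\to K^D[-m-1]$ extends to $F'$, and the space of
extensions is contractible.
\end{lem}

\begin{proof}
By (F1) and (F2), it suffices to show that for all $M,M'$ in $\cA$ the map
$$\Map\big(F'(M),K(M')^D[-m-1]\big)\to\Map\big(F(M),K(M')^D[-m-1]\big)$$
is an equivalence. Drop $M$ and $M'$ from the notation. On $\pi_j$, this map is dual
to $H^n(F\Lt K)\to H^n(F'\Lt K)$ with $n=m+1+j$. By 1 and 3, the complex
$J\Lt K=J\otimes_\Q(K\otimes\Q)$ has no cohomology in degrees $>m$, and its cohomology
in degree $m$ is $H^m(J)\otimes H^0(K)$. By 2, $H^m(F'\Lt K)$ maps onto this group.
So $H^n(F\Lt K)\to H^n(F'\Lt K)$ is bijective for $n>m$.
\end{proof}

\subsection{The pairing}

A $1$-motive over a scheme $X$ is a complex $M=[Y\to G]$ in degrees $-1$ and $0$.
Here $Y$ is a lattice, that is, \'etale locally $\Z^r$, and $G$ is an extension of an
abelian scheme $A$ by a torus $T$. Let $\cM(X)$ be the additive category of
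$1$-motives. Cartier duality $M\mapsto M^*$ is an involution of $\cM(X)$, with
$T^*=\hT[1]$ and $A^*=A^t$, and the Poincar\'e biextension gives a pairing
$M\Lt M^*\to\Gm[1]$. One has $M\Lt\Z/n=T_{\Z/n}(M)[1]$ with $T_{\Z/n}(M)$ finite and
flat, and the pairing makes $T_{\Z/n}(M)$ and $T_{\Z/n}(M^*)$ Cartier dual. For these
facts see \cite{Del}, \S10.2 and \cite{HSz}, \S1.

A bounded complex of $1$-motives is viewed as a complex of sheaves by taking its total
complex. Its dual is formed term by term. For a complex of tori, $C^*=\hC$.

\begin{lem}
\label{pairing}
The Poincar\'e pairings extend canonically to a natural transformation
$M\to R\underline{\Hom}(M^*,\Gm[1])$ of exact functors on $K^b(\cM(X))$.
\end{lem}

\begin{proof}
Let $M_1=[Y_1\to G_1]$ and $M_2=[Y_2\to G_2]$ be $1$-motives. The complex
$M_1\Lt M_2$ lies in degrees $\le0$, so it has no non-zero map to $\Gm[j]$ for $j<0$.
A map to $\Gm$ is determined by a homomorphism $G_1\to\underline{\Hom}(G_2,\Gm)$.
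The target is a subsheaf of a lattice and $G_1$ has connected fibres, so this
homomorphism is zero. Thus the space $\Map(M_1\Lt M_2,\Gm[1])$ is discrete. By (F2),
it follows that on $\cM(X)$ naturality need only be checked up to homotopy, where it
is the defining property of the dual of a morphism. We conclude by (F1).
\end{proof}

Call a morphism $f$ of $K^b(\cM(X))$ an \emph{isogeny} if there is a morphism $g$ such
that $fg$ and $gf$ are homotopic to multiplication by an integer $n\ge1$.

\begin{lem}
\label{isog}
Let $X$ be $U$ or an affine open. A bounded complex of tori over $X$ is isogenous to a
sum $\bigoplus T_i[-i]$ of shifted tori. A bounded complex of abelian schemes over $X$
is isogenous to a sum $\bigoplus B_i[-i]$ of shifted abelian schemes. The $T_i$ and
$B_i$ are unique up to isogeny.
\end{lem}

\begin{proof}
Tori up to isogeny form a semisimple abelian category, by Maschke's theorem. So do
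abelian schemes, by Poincar\'e's theorem, the N\'eron mapping property and the
N\'eron--Ogg--Shafarevich criterion. In such a category a complex is homotopy
equivalent to its cohomology. It remains to clear denominators.
\end{proof}

For a bounded complex $M$ of $1$-motives, $B_i$ will always denote the abelian
varieties attached in this way to the complex of abelian parts of $M$.

\subsection{Completed cohomology}

Let $R$ be $k_v$ or $\cO_v$ with $v$ finite, or the ring of an affine open $V$. Let
$M=[Y\to G]$ be a $1$-motive over $R$. The groups $H^j(R,Y)$ and $H^j(R,G)$ are
torsion for $j>0$. Over $V$, this follows for tori and lattices from the cases of
$\Gm$ and $\Z$ by restriction and corestriction, and for abelian schemes from the
N\'eron mapping property (\cite{Mil}, \S\S II.2, II.4, II.5). Hence $\HH^j(R,M)$ is
torsion for $j>0$, and the map
$$M(R):=[Y(R)\to G(R)]\to\RG(R,M)$$
becomes an isomorphism after tensoring with $\Q$.

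Give $G(k_v)$ and $G(\cO_v)$ their $v$-adic topologies. Give the finitely generated
groups $G(V)$ and $Y(R)$ the discrete topology. Each of these groups $H$ has a largest
compact subgroup $H^c$, which is profinite and open, and $H/H^c$ is free of finite
rank. For $G(k_v)$ this follows from the case of tori, since $G(k_v)/T(k_v)$ is an open
subgroup of the compact group $A(k_v)$. Therefore $H\to H^\wedge$ is injective, and
its cokernel is the $\Q$-vector space $(H/H^c)\otimes\Zh/\Z$.

\begin{defi}
\label{compl}
Let $M$ be a bounded complex of $1$-motives over $R$, and let $M(R)^\wedge$ be the
termwise completion of the total complex $M(R)$. We define $\tRG(R,M)$ as the homotopy
pushout of
$$\RG(R,M)\longleftarrow M(R)\longrightarrow M(R)^\wedge ,$$
and write $\tH^i(R,M)$ for its cohomology groups.
\end{defi}

This is an exact functor of $M$, and it is functorial in $R$. The cone of
$\RG(R,M)\to\tRG(R,M)$ is the rational complex
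$$J(R,M):=M(R)^\wedge/M(R)=\big(M(R)/M(R)^c\big)\otimes\Zh/\Z .$$
For a single $1$-motive, $J(R,M)$ lies in degrees $\le0$ and
\begin{equation}
\label{onto}
\tH^0(R,M)\to H^0(J(R,M))\quad\text{is surjective,}
\end{equation}
because $G(R)^\wedge$ already maps onto the target. If $M(R)$ consists of discrete
groups, then $M(R)^\wedge=M(R)\otimes\Zh$. As $\Zh/\Z$ is a $\Q$-vector space, we get
\begin{equation}
\label{tensor}
\tRG(R,M)=\RG(R,M)\otimes\Zh\quad
\text{if $R=\cO(V)$, or if $M$ is a complex of lattices.}
\end{equation}
For archimedean $v$, both $\RG(k_v,M)$ and $\tRG(k_v,M)$ denote the Tate complex. Its
cohomology is killed by $2$, so it is complete. Hence the restriction map
$\RG(V,M)\to\RG(k_v,M)$ extends uniquely to $\tRG(V,M)$.

\begin{lem}
\label{weights}
Let $M$ be a bounded complex of $1$-motives over $R$, and let $Y$, $G$, $T$, $A$ be
the complexes formed by their constituents. The functor $\tRG(R,-)$ takes
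$G\to M\to Y[1]$ and $T\to G\to A$ to exact triangles.
\end{lem}

\begin{proof}
This holds for $\RG(R,-)$, so we need only consider $J(R,-)$. The first sequence is
clear. For the second, we need
$$0\to T(R)/T(R)^c\to G(R)/G(R)^c\to A(R)/A(R)^c\to0$$
to be exact after tensoring with $\Q$, for each semi-abelian scheme $G$. Over $V$ this
holds because $H^1(V,T)$ is torsion. Over $k_v$ it holds because $T(k_v)$ is closed
and cocompact in $G(k_v)$, and $A(k_v)$ is compact. Over $\cO_v$ all terms vanish.
\end{proof}

\section{Local duality theorems}
\label{local}

Let $v$ be a finite place. Lemma \ref{pairing}, the cup product and the invariant map
of $\mathrm{Br}\,k_v$ define a natural transformation
$\RG(k_v,M)\to\RG(k_v,M^*)^D[-1]$. By (\ref{onto}) and Lemma \ref{ext} with $m=0$, it
extends canonically to
$$\tphi_v:\tRG(k_v,M)\to\RG(k_v,M^*)^D[-1].$$
We thus have pairings
$\langle\,,\rangle_v:\tH^i(k_v,M)\times\HH^{1-i}(k_v,M^*)\to\Q/\Z$ for all bounded
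complexes of $1$-motives. At archimedean places, $\langle\,,\rangle_v$ is the usual
cup product.

By a \emph{pure object} we mean a torus, an abelian scheme or a lattice $P$, placed in
degree $0$. Its dual $P^*$ is respectively $\widehat P[1]$, $P^t$, or $T'[1]$ where
$T'$ is the torus with character group $P$. The theorems of Tate--Nakayama, Tate and
Milne (\cite{Mil}, I.2.3, I.2.4, I.3.4, III.7.8) give an isomorphism
\begin{equation}
\label{tate}
\tH^0(k_v,P)=P(k_v)^\wedge\xrightarrow{\ \sim\ }\HH^1(k_v,P^*)^D .
\end{equation}
It coincides with $H^0(\tphi_v)$. Indeed the two maps agree on $P(k_v)$, the quotient
$P(k_v)^\wedge/P(k_v)$ is divisible, and the target is profinite.

\begin{theo}
\label{loc}
Let $C$ be a bounded complex of tori over $k_v$, and let $i\in\Z$.
\begin{enumerate}
\item $\tphi_v$ induces an isomorphism $\tH^i(k_v,C)\cong\HH^{1-i}(k_v,\hC)^D$.
\item The sequence $0\to\HH^i(k_v,C)\to\tH^i(k_v,C)\to H^i(J(k_v,C))\to0$ is exact.
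\item Suppose that $C$ is defined over $\cO_v$, and let $M$ be $C$ or $\hC$. Then the
maps $\HH^i(\cO_v,M)\to\HH^i(k_v,M)$ and $\tH^i(\cO_v,M)\to\tH^i(k_v,M)$ are
injective.
\end{enumerate}
\end{theo}

\begin{proof}
1. As $\tphi_v$ is a morphism of exact functors, we may assume that $C$ is a torus in
degree $0$. For $i=0$ the claim is (\ref{tate}). For $i=1,2$ nothing is completed, and
it is Tate--Nakayama duality. In other degrees both sides vanish, since $k_v$ has
strict cohomological dimension $2$.

2. We must show that $\tH^i(k_v,C)\to H^i(J(k_v,C))$ is surjective for all $i$. This
holds for a sum of shifted tori, by (\ref{onto}). By Lemma \ref{isog}, whose proof for
tori applies over any field, the cokernel has finite exponent in general. It is also
divisible, so it is zero.

3. Let $K$ be the maximal unramified extension of $k_v$, with group $\Delta$, and let
$X_*$ be the complex of cocharacters of $C$. Since $H^j(K,\Gm)=0$ for $j>0$, the map
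$\RG(\cO_v,C)\to\RG(k_v,C)$ is
$\RG(\Delta,X_*\otimes\cO_K^\times)\to\RG(\Delta,X_*\otimes K^\times)$.
A uniformizer of $k_v$ provides a retraction. For $\hC$ the map is inflation from
$\Delta\cong\Zh$, and a lift of Frobenius provides a retraction. The completed versions
follow from 2 and $J(\cO_v,C)=0$ in the first case, and from (\ref{tensor}) in the
second.
\end{proof}

\section{Global duality: \'etale cohomology}
\label{etale}

Let $M$ be a bounded complex of $1$-motives over an affine open $V$. Let $W\subset V$
be an affine open or, more generally, the spectrum of a ring of $S$-integers. Define
$\tRG_c(V,W;M)$ as the fibre of
\begin{equation}
\label{fibre}
\tRG(V,M)\to\prod_{v\notin V}\tRG(k_v,M)\times\prod_{v\in V\setminus W}\tRG(\cO_v,M).
\end{equation}
Define $\RG_c(V,W;M)$ in the same way, without completions.

\begin{lem}
\label{excision}
If $V'$ is an affine open with $W\subset V'\subset V$, the restriction maps
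$$\RG_c(V,W;M)\to\RG_c(V',W;M)\quad\text{and}\quad\tRG_c(V,W;M)\to\tRG_c(V',W;M)$$
are isomorphisms.
\end{lem}

\begin{proof}
We have to show that for $F=\RG(-,M)$ and $F=J(-,M)$ the triangle
$$F(V)\to F(V')\oplus\bigoplus_{v\in V\setminus V'}F(\cO_v)
\to\bigoplus_{v\in V\setminus V'}F(k_v)$$
is exact. For $\RG$ we may assume that $M=P$ is pure. With the henselizations
$\cO_v^h$ and $k_v^h$ in place of the completions, the claim is \'etale excision.
Passing to the completions does not change $P(k_v^h)/P(\cO_v^h)$: this group is zero for
a lattice or an abelian scheme, and it is the group of invariant cocharacters for a
torus. For $j>0$ it does not change $H^j(\cO_v^h,P)$, which is the cohomology of the
special fibre. Nor does it change $H^j(k_v^h,P)$: for lattices the Galois groups are
the same, and for smooth commutative algebraic groups see \cite{GGMB}, Proposition
3.5.3. This settles the case of $\RG$.

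For $J$, it suffices to treat a lattice $Y$ and a semi-abelian scheme $G$. We have
$Y(V)=Y(V')$ and $Y(\cO_v)=Y(k_v)$. For $G$, the first part gives an exact sequence
$$0\to G(V)\to G(V')\to\bigoplus_{v\in V\setminus V'}G(k_v)/G(\cO_v)\to H^1(V,G).$$
The last group is torsion and $G(\cO_v)$ has finite index in $G(k_v)^c$. Tensoring
with $\Zh/\Z$ gives the claim.
\end{proof}

We therefore write simply $\RG_c(W,M)$ and $\tRG_c(W,M)$. Omitting factors in
(\ref{fibre}) makes them covariant in $W$. For $W=V$, the first is the cohomology with
compact support used in \cite{DH1}.

On complexes of sheaves, $\RG_c(V,-)$ is the fibre of a morphism of lax monoidal
functors with source $\RG(V,-)$; for the Tate complexes, see \cite{NS}, Theorem I.3.1.
It is thus a module over $\RG(V,-)$, through the cup product. The trace
$H^3_c(V,\Gm)\cong\Q/\Z$ is compatible with shrinking $V$, and it induces the invariant
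map on $\mathrm{Br}\,k_v$ for $v\notin V$ (\cite{Mil}, \S II.2). With Lemma
\ref{pairing}, we obtain a natural transformation
$$\varphi_V:\RG_c(V,M)\to\RG(V,M^*)^D[-2].$$
The cone of $\RG_c(V,M)\to\tRG_c(V,M)$ is the fibre of
$J(V,M)\to\bigoplus J(k_v,M)$, the sum being over the finite places $v\notin V$. For a
single $1$-motive it is rational and lies in degrees $\le1$. Its $H^1$ is a quotient
of $\bigoplus H^0(J(k_v,M))$, so $\tH^1_c(V,M)$ maps onto it by (\ref{onto}). Lemma
\ref{ext} with $m=1$ therefore extends $\varphi_V$ to
$$\tphi_V:\tRG_c(V,M)\to\RG(V,M^*)^D[-2].$$

\begin{lem}
\label{compat}
The following hold as identities of natural transformations on $K^b(\cM(V))$, up to
homotopy.
\begin{enumerate}
\item For $v\notin V$, the composite of $\tRG(k_v,M)[-1]\to\tRG_c(V,M)$ with
$\tphi_V$ is $\tphi_v[-1]$ followed by the dual of restriction.
\item For an affine open $W\subset V$, the composite of $\tRG_c(W,M)\to\tRG_c(V,M)$
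with $\tphi_V$ is $\tphi_W$ followed by the dual of restriction.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\RG(k_v,-)[-1]\to\RG_c(V,-)$ and both maps in
$$\RG_c(W,W;-)\leftarrow\RG_c(V,W;-)\to\RG_c(V,V;-)$$
are morphisms of modules over $\RG(V,-)$. On $\Gm$ they respect invariants and traces.
So both statements hold before completion. They persist by the uniqueness in Lemma
\ref{ext}, with $m=1$.
\end{proof}

Let $E(V,M)$ be the cone of $\tphi_V$. It is an exact functor of $M$.

\begin{theo}
\label{AV}
Let $M$ be a bounded complex of $1$-motives over $V$. Then
\begin{equation}
\label{cone}
H^j(E(V,M))\cong\Hom\big(\Q,\Sha(B_j)\big)\oplus\big(\Sha(B_{j-1}^t)^D\otimes\Q\big),
\end{equation}
and $E(W,M)\to E(V,M)$ is an isomorphism for every affine open $W\subset V$. The map
$\tphi_V$ is an isomorphism if and only if all the groups $\Sha(B_j)$ are finite.
\end{theo}

\begin{proof}
\emph{Step 1: $E(V,M)$ is rational.} We may assume that $M$ is a single $1$-motive.
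Put $N=T_{\Z/n}(M)$, with Cartier dual $N'=T_{\Z/n}(M^*)$. Completion changes nothing
modulo $n$, so $\tphi_V\Lt\Z/n$ induces on cohomology the cup product maps
$$H^{3-r}_c(V,N)\to H^r(V,N')^D .$$
These are bijective by Artin--Mazur--Milne duality (\cite{Mil}, III.3.2 and III.8.2;
\cite{DH1}, Theorem 1.1). The statement in \cite{DH1} is for $0\le r\le3$. The other
degrees follow from the vanishing of $H^j_c$ for $j\ge4$: for $r<0$ both sides are zero,
and for $r\ge4$ the map is the sum of the local dualities at the real places. Hence
$E(V,M)\Lt\Z/n=0$ for all $n$.

\emph{Step 2: pure objects.} Let $P$ be pure. Write the triangle defining $E=E(V,P)$
as $F\to F'\to E$, and put
$$D^1(V,-)=\Ker\Big(\HH^1(V,-)\to\bigoplus_{v\notin V}\HH^1(k_v,-)\Big).$$
We claim that $E$ has cohomology only in degrees $0$ and $1$, with
\begin{equation}
\label{purecone}
H^0(E)=\Hom\big(\Q,D^1(V,P)\big),\qquad H^1(E)=D^1(V,P^*)^D\otimes\Q .
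\end{equation}

The groups $\tH^j(V,P)$ and $\tH^j(k_v,P)$ are complete for $j\le0$. For $j\ge1$ they
are the uncompleted groups, which are torsion. So $H^j(F)$ is complete for $j\le0$ and
torsion for $j\ge2$. Moreover $H^1(F)$ is an extension of the torsion group $D^1(V,P)$
by a complete group, namely the image of $\bigoplus_{v\notin V}\tH^0(k_v,P)$.

Next, $H^j(F')=\HH^{2-j}(V,P^*)^D$. For $j\le1$ this is the dual of a torsion group,
so it is complete. For $j\ge2$ it is torsion. Indeed $H^0(V,-)$ is finitely generated
on pure objects, and $H^1(V,-)$ has finite exponent on tori and lattices, because
$H^1(V',\Z)=0$ and $\mathrm{Pic}\,V'$ is finite for a splitting cover $V'$.

As $E$ is rational, it is the cone of $\RHom(\Q,F)\to\RHom(\Q,F')$. The target lies in
degrees $\ge2$. The source lies in degrees $\ge1$, and its $H^1$ is
$\Hom(\Q,D^1(V,P))$. This proves the claim in degrees $\le0$.

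The complex $E$ is also the cone of $F\otimes\Q\to F'\otimes\Q$, and both of these lie
in degrees $\le1$. So $H^j(E)=0$ for $j\ge2$, and by Lemma \ref{compat}
$$H^1(E)=\Coker\Big(\bigoplus_{v\notin V}\tH^0(k_v,P)\to\HH^1(V,P^*)^D\Big)\otimes\Q .$$
By (\ref{tate}) this is $D^1(V,P^*)^D\otimes\Q$, since the archimedean terms are killed
by $2$. The claim is proved, and the identifications are compatible with shrinking $V$.

Suppose that $P$ is a torus or a lattice. We have seen that $D^1(V,P)$ has finite
exponent. So has $D^1(V,P^*)$, by restriction and corestriction: for a splitting cover
$V'$, class field theory gives $D^1(V',\Z[1])=(\mathrm{Pic}\,V')^D$ and
$D^1(V',\Gm[1])=0$. Hence $E(V,P)=0$. If $P$ is an abelian scheme, then
$D^1(V,P)=\Sha(P)$ inside $H^1(k,P)$, whatever $V$ is (\cite{Mil}, II.5.5), and
likewise for $P^t$. So (\ref{cone}) and the invariance under shrinking hold for pure
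objects.

\emph{Step 3: the general case.} By Lemma \ref{weights}, the source of $\tphi_V$ takes
$G\to M\to Y[1]$ and $T\to G\to A$ to exact triangles. So does the target, because the
dual sequences are exact sequences of complexes of sheaves. By Step 2, $E(V,-)$
vanishes on bounded complexes of tori and of lattices. Thus $E(V,M)\cong E(V,A)$. By
Step 1, $E(V,-)$ turns isogenies into isomorphisms, so Lemma \ref{isog} gives
$$E(V,M)\cong\bigoplus_jE(V,B_j)[-j],$$
compatibly with shrinking $V$. This proves the first two assertions.

Finally let $B$ be an abelian variety. Since $B$ and $B^t$ are isogenous, $\Sha(B)$ has
finite exponent if and only if $\Sha(B^t)$ has. In that case both groups in
(\ref{purecone}) vanish. Conversely, if the profinite group $\Sha(B^t)^D$ is torsion,
it has finite exponent by Baire's theorem. To conclude, $\Sha(B)$ is finite as soon as it
has finite exponent, because its $n$-torsion is finite for all $n$ (\cite{Mil},
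\S I.6, and \cite{Mil2}).
\end{proof}

\section{Global duality: $S$-integers and Galois cohomology}
\label{global}

\subsection{Generalities}

We return to $U=\Spec\cO_{k,S}$, which is the limit of the affine opens containing it.
A bounded complex $M$ of $1$-motives over $U$ extends to such an open, uniquely up to
shrinking. Put
\begin{equation}
\label{restr}
\tP^i_S(M)=\varinjlim_{V\supset U}\Big(\prod_{v\notin V}\tH^i(k_v,M)\times
\prod_{v\in V\setminus U}\tH^i(\cO_v,M)\Big).
\end{equation}
For a complex of tori or of lattices the transition maps are injective, by Theorem
\ref{loc}. In these cases $\tP^i_S(M)$ is the usual restricted product inside
$\prod_{v\in S}\tH^i(k_v,M)$. In general we neither claim nor use this injectivity.

Take $W=U$ in (\ref{fibre}) and pass to the colimit over $V$. By (\ref{tensor}) and
Lemma \ref{excision}, we get an exact sequence
\begin{equation}
\label{long}
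\cdots\to\tH^i_c(U,M)\to\HH^i(U,M)\otimes\Zh\to\tP^i_S(M)\to\tH^{i+1}_c(U,M)\to\cdots
\end{equation}

\begin{theo}
\label{AVU}
There are canonical maps $\psi^j:\tH^j_c(U,M)\to\HH^{2-j}(U,M^*)^D$, functorial in
$M$, which fit in an exact sequence
$$\cdots\to\tH^j_c(U,M)\xrightarrow{\psi^j}\HH^{2-j}(U,M^*)^D\to E^j
\to\tH^{j+1}_c(U,M)\to\cdots$$
where $E^j$ is the group (\ref{cone}). They are all bijective if and only if the groups
$\Sha(B_j)$ are all finite. The induced map $\tP^i_S(M)\to\HH^{1-i}(U,M^*)^D$ sends
$(x_v)$ to the character $y\mapsto\sum_{v\in S}\langle x_v,y\rangle_v$, in which almost
all terms are zero.
\end{theo}

\begin{proof}
Fix $V$ over which $M$ is defined, and let $W$ run through the affine opens with
$U\subset W\subset V$. Writing the product in (\ref{fibre}) as a limit of finite
products gives $\tRG_c(U,M)=\varprojlim\tRG_c(W,M)$, a homotopy limit. We also have
$\RG(U,M^*)=\varinjlim\RG(W,M^*)$. By Lemma \ref{compat}, we may define $\psi^j$ as
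$$\tH^j_c(U,M)\to\varprojlim_W\tH^j_c(W,M)\to\varprojlim_W\HH^{2-j}(W,M^*)^D
=\HH^{2-j}(U,M^*)^D .$$

Choose a cofinal sequence $W_0\supset W_1\supset\cdots$. The maps $\tphi_{W_n}$ and the
homotopies of Lemma \ref{compat} form a morphism of towers, whose limit induces the
maps $\psi^j$. The cone of this limit is $\varprojlim E(W_n,M)$, which is $E(V,M)$ by
Theorem \ref{AV}. This gives the exact sequence and the criterion.

For the last assertion, shrink $V$ so that $(x_v)$ comes from the term of
(\ref{restr}) indexed by $V$, and $y$ from $\HH^{1-i}(V,M^*)$. By the first part of
Lemma \ref{compat}, the value of the character at $y$ is
$\sum_{v\notin W}\langle x_v,y\rangle_v$ for every $W$ as above. Since this sum does
not depend on $W$, the terms with $v\in V\setminus U$ vanish.
\end{proof}

\subsection{Duality between $\Sha^i_S(C)$ and $\Sha^{2-i}_S(\hC)$}

For the rest of this section, $S$ contains a finite place. For a torus $T$ over $U$,
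put
$$\Lambda(T)=\Ker\Big(T(U)\otimes\Zh\to\prod_{v\in S,\ v\nmid\infty}T(k_v)^\wedge\Big).$$
If $T$ is defined over $V\supset U$, then $T(U)/T(V)$ embeds in
$\bigoplus_{v\in V\setminus U}T(k_v)/T(\cO_v)$. As $\Zh$ is flat, $\Lambda(T)$ is a
closed subgroup of $T(V)\otimes\Zh=T(V)^\wedge$. So
$\Lambda(T)=\prod_\ell\Lambda_\ell(T)$, where $\Lambda_\ell(T)$ is a finitely generated
$\Z_\ell$-module. Let $\delta_\ell(T)$ be its rank.

\begin{theo}
\label{sha}
Let $C$ be a bounded complex of tori over $U$, with cohomology tori $T_i$. For every
$i\in\Z$ there is a perfect pairing of finite groups, functorial in $C$,
$$\Sha^i_S(C)\times\overline{\Sha^{2-i}_S(\hC)}\to\Q/\Z .$$
The maximal divisible subgroup of $\Sha^{2-i}_S(\hC)$ is isomorphic to
$\bigoplus_\ell(\Q_\ell/\Z_\ell)^{\delta_\ell(T_i)}$.
\end{theo}

\begin{proof}
We use the following consequence of Lemma \ref{isog}: an additive functor on the
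homotopy category of complexes of tori has torsion values if it does so on shifted tori.

\emph{Step 1: comparison with the completed groups.} For $M=C$ or $\hC$, put
$$\tSha^j(M)=\Ker\big(\HH^j(U,M)\otimes\Zh\to\tP^j_S(M)\big).$$
By Theorem \ref{loc} and (\ref{tensor}), $\Sha^j_S(M)$ is the intersection of
$\tSha^j(M)$ with $\HH^j(U,M)$. For any abelian group $H$, the map
$H\to H\otimes\Zh$ is injective with torsion-free cokernel. So $\Sha^j_S(M)$ contains
the torsion subgroup of $\tSha^j(M)$.

The groups $\Sha^j_S(C)$ and $\tSha^j(\hC)$ are torsion. Indeed, a torus $T$ and its
lattice $\hT$ have torsion cohomology outside degree $0$, and for a finite place $v\in S$
the maps $T(U)\to T(k_v)$ and $\hT(U)\otimes\Zh\to\hT(k_v)\otimes\Zh$ are injective.
It follows that
\begin{equation}
\label{tors}
\Sha^j_S(C)=\tSha^j(C)_{\mathrm{tors}},\qquad\Sha^j_S(\hC)=\tSha^j(\hC).
\end{equation}

\emph{Step 2: two surjections.} Put $\Theta=\Sha^{2-i}_S(\hC)$. There are no abelian
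parts, so (\ref{long}) and Theorem \ref{AVU} give
$$\tSha^i(C)\cong\Coker\big(\tP^{i-1}_S(C)\to\HH^{2-i}(U,\hC)^D\big).$$
The characters coming from $\tP^{i-1}_S(C)$ are sums of local pairings, so they vanish
on $\Theta$. As $\Q/\Z$ is injective, restriction to $\Theta$ defines a functorial
surjection
$$\alpha:\tSha^i(C)\to\Theta^D .$$
The same argument for $\hC$, together with (\ref{tors}), gives a surjection
$$\beta:\Theta\to\Sha^i_S(C)^D .$$
The \'etale cohomology of $U$ with coefficients in a lattice is countable, so $\Theta$
is countable. The group $\Sha^i_S(C)^D$ is then profinite and countable, hence finite.
Thus $\Sha^i_S(C)$ is finite.

\emph{Step 3: $\alpha$ is bijective.} We first check that $\Ker\alpha$ is torsion. We
may assume that $C=T$ is a torus in degree $0$. If $i\ne0$, the whole group
$\tSha^i(T)$ is torsion. If $i=0$, then $\Ker\alpha$ is a quotient of
$(H^3(U,\hT)/\Theta)^D$. This group is killed by $2$, since $H^3(k_v,\hT)=0$ for
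finite $v$.

Return to an arbitrary $C$. Since $\alpha$ is surjective with torsion kernel,
(\ref{tors}) yields an exact sequence of finite groups
$$0\to\Ker\alpha\to\Sha^i_S(C)\to(\Theta^D)_{\mathrm{tors}}\to0 .$$
On the other hand, the dual of $\beta$ embeds $\Sha^i_S(C)$ in
$(\Theta^D)_{\mathrm{tors}}$. Comparing orders shows that $\Ker\alpha=0$.

For every multiple $n$ of the order of $\Sha^i_S(C)$, we now have
$$(\Theta/n\Theta)^D=(\Theta^D)_{\mathrm{tors}}\cong\Sha^i_S(C).$$
So $n\Theta$ does not depend on such $n$, and it is the maximal divisible subgroup
$\Theta_{\mathrm{div}}$. This gives the perfect pairing. We also obtain
\begin{equation}
\label{div}
(\Theta_{\mathrm{div}})^D\cong\tSha^i(C)/\Sha^i_S(C).
\end{equation}

\emph{Step 4: the divisible subgroup.} The coranks of $\Theta_{\mathrm{div}}$ are
invariant under isogeny, so we may assume that $C=\bigoplus T_a[-a]$. The right-hand side
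of (\ref{div}) is then $\tSha^0(T_i)$ modulo torsion. The group $\tSha^0(T_i)$ lies
between $2\Lambda(T_i)$ and $\Lambda(T_i)$, and the torsion of $\Lambda(T_i)$ is finite.
Hence $(\Theta_{\mathrm{div}})^D\cong\prod_\ell\Z_\ell^{\delta_\ell(T_i)}$. Reducing
modulo $\ell$ shows that the $\ell$-torsion of $\Theta_{\mathrm{div}}$ has dimension
$\delta_\ell(T_i)$.
\end{proof}

\subsection{Vanishing of the divisible subgroup}

\begin{prop}
\label{defect}
Let $T$ be a torus over $U$, split by a finite Galois extension $L/k$ unramified over
$U$.
\begin{enumerate}
\item If $k$ is a function field, or if $S$ has Dirichlet density $1$, then
$\delta_\ell(T)=0$ for all $\ell$.
\item Let $k$ be a number field, and let $S$ contain the places above $\ell$. If
Leopoldt's conjecture holds for $L$ and $\ell$, then $\delta_\ell(T)=0$. The converse
holds when $S$ is finite and $T=R_{L/k}\Gm$.
\item Let $k$ be a number field with infinitely many units, and let $\ell$ be a prime.
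There are sets $S$ of density arbitrarily close to $1$ for which $\delta_\ell(\Gm)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The torus $T$ embeds in a power of $R_{L/k}\Gm$, so for 1 and 2 we may take
$T=R_{L/k}\Gm$. Let $\mathcal E\subset L^\times$ be the group of elements that are units
at all finite places. An element of $\Lambda_\ell(T)$ has valuation zero at the places
above $S$. Hence
\begin{equation}
\label{units}
\Lambda_\ell(T)=\Ker\Big(\mathcal E\otimes\Z_\ell\to\prod_w\cO_w^\times\Big),
\end{equation}
where $w$ runs through the finite places of $L$ above $S$.

1. For a function field, $\mathcal E$ is finite. Let $k$ be a number field and $S$ a set
of density $1$. Let $x\in\Lambda_\ell(T)$, let $n$ be a power of $\ell$, and let
$x_n\in\mathcal E$ represent $x$ modulo $n$. Then $x_n$ is an $n$-th power in every
$L_w$ with $w$ as above. By Chebotarev's theorem it is an $n$-th power in $L(\mu_n)$.
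Its class in $L^\times/L^{\times n}$ therefore lies in
$H^1(\mathrm{Gal}(L(\mu_n)/L),\mu_n)$. The Galois group is abelian, so this cohomology
group is killed by $n$ and by all $\chi(\sigma)-1$, where $\chi$ is the cyclotomic
character. It is thus killed by the number $e$ of roots of unity in $L$. So $x_n^e$ is an
$n$-th power in $L$, and hence in $\mathcal E$. As $n$ is arbitrary, $x$ is killed by $e$.

2. Leopoldt's conjecture says that the kernel of
$\mathcal E\otimes\Z_\ell\to\prod_{w\mid\ell}\cO_w^\times$ has rank $0$. This kernel
contains (\ref{units}). If $S$ is finite, the index is finite, because $\cO_w^\times$
has finite pro-$\ell$ part for $w\nmid\ell$.

3. Let $S$ consist of the archimedean places and of the places $v\nmid\ell$ that do not
split completely in $k(\mu_{\ell^m})$. Its density tends to $1$ as $m$ grows. For every
finite $v\in S$, the pro-$\ell$ part of $\cO_v^\times$ is killed by $\ell^m$. By
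(\ref{units}), $\delta_\ell(\Gm)$ is the rank of $\cO_k^\times$.
\end{proof}

\begin{rem}
For $C=\Gm$ the link with Leopoldt's conjecture is classical (\cite{NSW}, \S10.3); see
also \cite{Jos}. A proof of the conjecture has been announced by OpenAI, as reported in
\cite{Ana}. We do not use it. Granting it, the $\ell$-primary parts of $\Sha^i_S(C)$ and
$\Sha^{2-i}_S(\hC)$ are finite and dual to each other for every $\ell$ invertible on $U$.
\end{rem}

\section{Two Poitou--Tate sequences}
\label{sequences}

\subsection{The exact sequence}

\begin{theo}
\label{PT}
Let $S$ be any non-empty set of places containing the archimedean ones. Let $M$ be a
bounded complex of $1$-motives over $U$ such that the groups $\Sha(B_j)$ are finite.
There is an exact sequence, functorial in $M$,
$$\cdots\to\HH^i(U,M)\otimes\Zh\to\tP^i_S(M)\to\HH^{1-i}(U,M^*)^D
\to\HH^{i+1}(U,M)\otimes\Zh\to\cdots$$
The map into $\tP^i_S(M)$ is localization, and the map out of it is the sum of the local
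pairings.
\end{theo}

\begin{proof}
The maps $\psi^j$ of Theorem \ref{AVU} are bijective. Substitute them in (\ref{long}).
\end{proof}

\begin{rem}
Let us see how this recovers Theorems 6.1 and 6.3 of \cite{Dem}. Let $k$ be a number
field, $U=\Spec k$, and $C$ a complex of tori in degrees $-1$ and $0$. Take $M=\hC$.
For $i\le0$ the global and local groups $\HH^i(-,\hC)$ are finitely generated, so our
completions are the profinite ones. For $i\ge1$ nothing is completed, and the sequence
stays exact if $\PP^i(\hC)$ and $\HH^{1-i}(k,C)^D$ are replaced by their torsion
subgroups. Indeed $\HH^i(k,\hC)$ is torsion. Moreover the torsion of $\HH^0(k,C)$ has
finite exponent by Lemma \ref{isog}, so every character of $\Sha^0(C)$ extends to a
character of finite order. This yields the dual sequences of \cite{Dem}. The sequences
for $C$ given there are, in degrees $\le0$, the Pontryagin duals of these torsion
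parts, and in degrees $\ge1$ they are Theorem \ref{PT} for $M=C$.
\end{rem}

\subsection{The sequence without completions}

Now let $U=\Spec k$, and drop $S$ from the notation. Let $C$ be a bounded complex of
$k$-tori, with cohomology tori $T_i$. By (\ref{div}) and Proposition \ref{defect},
$\tSha^{i}(C)=\Sha^{i}(C)$ for all $i$. The connecting maps of Theorem \ref{PT}
therefore take values in the uncompleted groups, and we obtain a complex
\begin{equation}
\label{nocompl}
\cdots\to\HH^i(k,C)\to\PP^i(C)\to\HH^{1-i}(k,\hC)^D\to\HH^{i+1}(k,C)\to\cdots
\end{equation}

\begin{theo}
\label{naive}
The complex (\ref{nocompl}) is exact at the terms $\HH^i(k,C)$.
\begin{enumerate}
\item If $k$ is a number field, it is exact at the terms $\HH^{1-i}(k,\hC)^D$. Its
homology at $\PP^i(C)$ is isomorphic to $(\Zh/\Z)^{r_i}$, where
$r_i=\sum_{v\mid\infty}\rk_{k_v}T_i-\rk_kT_i$.
\item If $k$ is a function field, it is exact at the terms $\PP^i(C)$. Its homology at
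$\HH^{1-i}(k,\hC)^D$ is isomorphic to $(\Zh/\Z)^{\rk_kT_i}$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{loc}, (\ref{nocompl}) is a subcomplex of the exact sequence of Theorem
\ref{PT}. Since $J(\cO_v,C)=0$, the quotient is the direct sum over $i$ of the two-term
complexes
$$\nu_i:\HH^i(k,C)\otimes\Zh/\Z\to\bigoplus_{v\nmid\infty}H^i(J(k_v,C)).$$
So the homology of (\ref{nocompl}) is zero at $\HH^i(k,C)$, it is $\Ker\nu_i$ at
$\PP^i(C)$, and it is $\Coker\nu_i$ at $\HH^{1-i}(k,\hC)^D$.

The source and target of $\nu_i$ are $\Q$-vector spaces, so we may replace $C$ by
$\bigoplus T_a[-a]$. Then $\nu_i$ is obtained by tensoring with $\Zh/\Z$ the map
$$T_i(k)\otimes\Q\to\bigoplus_{v\nmid\infty}\big(T_i(k_v)/T_i(k_v)^c\big)\otimes\Q .$$
Let $L/k$ be a finite Galois extension splitting $T_i$, with group $\Delta$, and let
$X_*$ be the lattice of cocharacters of $T_i$. The last map results from applying the
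exact functor $(X_*\otimes-)^\Delta$ to the divisor map
$L^\times\otimes\Q\to\bigoplus_{w\nmid\infty}\Q$ of $\Q[\Delta]$-modules.

For a number field, the divisor map is surjective because the class group is finite. By
Dirichlet's theorem, its kernel $\cO_L^\times\otimes\Q$ satisfies
$(\cO_L^\times\otimes\Q)\oplus\Q\cong\bigoplus_{w\mid\infty}\Q$ as a $\Q[\Delta]$-module.
So $(X_*\otimes\cO_L^\times\otimes\Q)^\Delta$ has dimension $r_i$. For a function field,
the divisor map is injective, and the degree identifies its cokernel with $\Q$. Finally
$(X_*\otimes\Q)^\Delta$ has dimension $\rk_kT_i$.
\end{proof}

\begin{rem}
\label{three}
Let $k$ be a number field with infinitely many units, and consider the three-term complex
$C=\Gm[2]\oplus\Gm$. Then $\HH^0(k,C)=\mathrm{Br}\,k\oplus k^\times$ and
$\HH^1(k,C)=0$. Without completion, the sequence is not exact at $\PP^0(C)$, by Theorem
\ref{naive}. On the other hand, the completions $A^\wedge$ and $\varprojlim A/n$ used in
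\cite{Dem} and \cite{DH2} both kill the divisible subgroup
$\bigoplus_{v\nmid\infty}\mathrm{Br}\,k_v$ of $\PP^0(C)$. This subgroup is needed to reach
the summand $H^0(k,\Z)^D=\Q/\Z$ of $\HH^1(k,\hC)^D$. So a partial completion, as in
Definition \ref{compl}, is already required for three terms.
\end{rem}

\end{document}
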